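\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathsf M}
\newcommand{\V}{\mathcal V}
\newcommand{\Pot}{\mathcal P}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\one}{\mathbf 1}
\newcommand{\item@}{}
\newcommand{\para}[2]{\medskip\noindent{\bf #1} ({\it #2}).}

\begin{document}
\title{Homogenization of monotone operators in perforated domains with random Fourier conditions centered only in the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
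\maketitle

\begin{abstract}
We consider elliptic and parabolic equations with a nonlinear monotone flux in a periodically perforated domain of $\R^N$, $N\ge2$, with a random nonlinear Fourier condition on the holes. The net fluxes through the holes need not vanish. They form a stationary moving average field, and only their expectation is zero. We show that homogenization is governed by the truncated Coulomb energy of this field. If the energy varies slowly (and, when it is unbounded, the spectrum has a limiting angular profile), there is a deterministic effective model. If it does not vary slowly, homogenization fails already for the Laplacian. Bounded energy, as for independent holes and $N\ge3$, leads to a stationary cell problem. Unbounded energy, as for independent holes in the plane, leads to a cell problem on Wiener space: a forward-backward stochastic equation whose time is the length scale.
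\end{abstract}

\section{Introduction}

We study the behaviour, as $\ve\to0$, of the solutions of
\begin{equation}\label{ell}
\begin{cases}
-\dv a(Du_\ve,x/\ve)+\lambda u_\ve=f&\text{in }\Omega_\ve,\\
a(Du_\ve,x/\ve)\cdot\nu=0&\text{on }\partial\Omega,\\
a(Du_\ve,x/\ve)\cdot\nu=g(u_\ve,x/\ve)+\kappa_\ve\eta_m\,h(u_\ve,x/\ve)&\text{on }S_\ve^{(m)},
\end{cases}
\end{equation}
and of the evolution problem
\begin{equation}\label{par}
\partial_tu_\ve-\dv a(Du_\ve,x/\ve)=f\ \text{ in }\Omega_\ve\times(0,T),\qquad u_\ve|_{t=0}=\tilde u,
\end{equation}
with the same boundary conditions. The set $\Omega_\ve$ is a bounded domain $\Omega\subset\R^N$ with an $\ve$-periodic array of holes removed, $S_\ve^{(m)}$ is the boundary of the hole labelled $m\in\Z^N$, and $a$ is strongly monotone. The function $g$ has zero integral over the boundary of a hole. The corresponding integral of $h$, denoted by $q(u)$, is arbitrary. The $\eta_m$ form a centered stationary random field and $\kappa_\ve>0$ is an amplitude. Thus each hole carries a net flux, or charge, proportional to $\eta_mq(u)$, and the charges cancel only on average.

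The total area of the holes is of order $1/\ve$, so a nontrivial limit requires some cancellation. The periodic theory obtains it by taking $h=0$, which makes every hole neutral at every level of $u$. Linear problems of this kind were homogenized by Belyaev, Piatnitski and Chechkin \cite{BPC}, and variational ones by Chiad\`o Piat and Piatnitski \cite{CP}. General monotone operators were treated by Piatnitski and Rybalko \cite{PR}, whose paper is our starting point; see \cite{DKT} for recent work on degenerate equations. Exact neutrality of each hole does not survive disorder, and our purpose is to find what can replace it.

Large centered random terms have been studied for equations with a linear principal part. For a random potential the limit is random in dimension one \cite{IPP} and deterministic in higher dimensions, with a logarithmic normalization in the plane \cite{B,GB}. Semilinear equations are considered in \cite{HP}, and the planar generalized Anderson model with periodic coefficients in \cite{CFX}. For nonlinear lattice models in an independent random field, van Enter and K\"ulske \cite{EK} showed that there are no gradient Gibbs measures in the plane, and Dario, Harel and Peled \cite{DHP} proved that the mean square gradient diverges logarithmically there. We know of no homogenization theorem for (\ref{ell}) or (\ref{par}) with charged random holes and a nonlinear flux.

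Our answer is expressed through the Coulomb energy $\V(r)$ carried by the frequencies $|k|>r$ of the field $\eta$. If $\V$ varies slowly as $r\to0$, then with the natural amplitude $\kappa_\ve$ the solutions of (\ref{ell}) approach those of a deterministic problem
\begin{equation}\label{hell}
\begin{cases}
-\dv a^\sharp(DU,U)-b^\sharp(DU,U)+|Y^*|\lambda U=|Y^*|f&\text{in }\Omega,\\
a^\sharp(DU,U)\cdot\nu=g^*(U)\cdot\nu&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The solutions of (\ref{par}) approach those of
\begin{equation}\label{hpar}
|Y^*|\partial_tU-\dv a^\sharp(DU,U)-b^\sharp(DU,U)=|Y^*|f,\qquad U|_{t=0}=\tilde u,
\end{equation}
with the boundary condition of (\ref{hell}). Slow variation cannot be dispensed with. For independent holes and $N\ge3$ the energy is bounded and $\kappa_\ve=1$. For independent holes in the plane it is unbounded and $\kappa_\ve$ is of order $|\log\ve|^{-1/2}$.

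The main difficulty lies in the unbounded case. The energy is then spread over a growing number of dyadic scales, each of which carries a vanishing share. The gradient has oscillations of order one that belong to no particular scale, and they interact through the nonlinearity. Periodic two-scale convergence \cite{N,A}, its stationary version \cite{BMW,ZP} and reiterated homogenization \cite{AB} all work with prescribed scales and do not describe these oscillations. We construct a two-scale convergence whose cell is a Wiener space, with the length scale as time. Limits of gradients are martingales whose increments are parallel to the frequency, and It\^o's representation theorem plays the part of the Helmholtz decomposition. The method needs no energy functional, no maximum principle and no differentiability of $a$.

A forward-backward equation in a logarithmic scale variable was found earlier by Dunlap and Gu \cite{DGu} for the planar semilinear stochastic heat equation; see also \cite{DGr}. There the operator is the Laplacian and the equation describes the values of the solution. Here it describes the gradient and determines the effective operator. Its solvability by monotonicity is in the spirit of Hu and Peng \cite{HuP}. We follow \cite{PR} in the treatment of the time derivative and in the uniqueness proof.

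Section \ref{s2} contains the assumptions and the theorems. Section \ref{s3} derives the elliptic result from a proposition on two-scale convergence, which is established in Sections \ref{s4} and \ref{s5}. Section \ref{s6} treats the parabolic problem, Section \ref{s7} the effective problem, and Section \ref{s8} the necessity of slow variation.

\section{Presentation of main results}\label{s2}

Let $Y=[-1/2,1/2)^N$, $N\ge2$. Fix an open Lipschitz set $G$ whose closure lies in the interior of $Y$ and such that $Y^*=Y\setminus\overline G$ is connected. Let $\Omega$ be a bounded Lipschitz domain, and put
\begin{gather*}
Y_\ve^{(m)}=\ve(Y+m),\qquad I_\ve=\{m\in\Z^N:Y_\ve^{(m)}\subset\Omega\},\qquad S_\ve^{(m)}=\ve(\partial G+m),\\
\Omega_\ve=\Omega\setminus\bigcup_{m\in I_\ve}\ve(\overline G+m),\qquad \Omega'_\ve=\bigcup_{m\in I_\ve}Y_\ve^{(m)}.
\end{gather*}
The characteristic functions of $\Omega_\ve$ and $Y^*$ are $\chi_\ve$ and $\chi$. Functions in $X_\ve=W^{1,2}(\Omega_\ve)$ are always extended to $\Omega$ by a linear operator that is bounded, uniformly in $\ve$, both in $L^2$ and in $W^{1,2}$ (see \cite{ACDP}). The functions $a,g,h$ are measurable and $Y$-periodic in $y$. We assume the following.
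\begin{itemize}
\item[(i)] $a(\xi,y)$ is continuous in $\xi\in\R^N$ and, for some $\alpha>0$,
\[
(a(\xi,y)-a(\xi',y))\cdot(\xi-\xi')\ge\alpha|\xi-\xi'|^2,\qquad |a(\xi,y)|\le C(1+|\xi|).
\]
\item[(ii)] $|g(0,y)|+|g'_u(u,y)|\le C$ and $|g'_u(u,y)-g'_u(v,y)|\le C|u-v|$. The same bounds hold for $h$, and
\[
\int_{\partial G}g(u,y)\dd\sigma=0,\qquad q(u):=\int_{\partial G}h(u,y)\dd\sigma .
\]
\item[(iii)] $\eta_m=\sum_{j\in\Z^N}\rho_{m-j}\omega_j$, where $0\ne\rho\in\ell^2(\Z^N)$ is real and the $\omega_j$ are independent and identically distributed, with mean zero, variance one and finite moments of all orders.
\end{itemize}
Condition (iii) covers independent $\eta_m$, as well as every centered stationary Gaussian field that has a spectral density. On $\T=(-\pi,\pi)^N$ let $\hat\rho(k)=\sum_m\rho_me^{-ik\cdot m}$. The spectral density and the truncated Coulomb energy are
\[
\Sigma(k)=(2\pi)^{-N}|\hat\rho(k)|^2,\qquad \V(r)=\int_{\T\cap\{|k|>r\}}\frac{\Sigma(k)}{|k|^2}\dd k .
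\]
Let $\Sp$ be the half sphere $\{|\theta|=1,\ \theta_N>0\}$. Our last assumption is
\begin{itemize}
\item[(iv)] $\V(2r)/\V(r)\to1$ as $r\to0$. If $\V$ is unbounded, then in addition
\begin{equation}\label{ang}
\Sigma(k)=\Sigma_0(|k|)\bigl(\Theta(k/|k|)+o(1)\bigr)\quad\text{as }k\to0,
\end{equation}
for some $\Sigma_0\ge0$ and some continuous even $\Theta\ge0$ with $\int_\Sp\Theta\dd\theta=1$.
\end{itemize}
We distinguish two cases and fix the amplitude accordingly:
\[
\text{Case A: }\ \V\text{ is bounded},\ \ \kappa_\ve=1;\qquad
\text{Case B: }\ \V\text{ is unbounded},\ \ \kappa_\ve=\V(\ve)^{-1/2}.
\]

Define $\mathcal A_\ve,\mathcal G_\ve:X_\ve\to X_\ve^*$ by
\begin{align*}
\langle\mathcal A_\ve(u),v\rangle_\ve&=\int_{\Omega_\ve}a(Du,x/\ve)\cdot Dv\dd x,\\
\langle\mathcal G_\ve(u),v\rangle_\ve&=\sum_{m\in I_\ve}\int_{S_\ve^{(m)}}\bigl(g(u,x/\ve)+\kappa_\ve\eta_mh(u,x/\ve)\bigr)v\dd\sigma .
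\end{align*}
Problem (\ref{ell}) means $\mathcal A_\ve(u_\ve)-\mathcal G_\ve(u_\ve)+\lambda u_\ve=f$. The first operator is monotone and continuous, and the second is compact. By Brezis' theorem on pseudo-monotone operators \cite[Ch.~II]{S}, a solution exists whenever the left-hand side is coercive.

\begin{thm}\label{coer}
Under {\rm(i)--(iv)} there are events $\mathcal E_\ve$ with $\Prob(\mathcal E_\ve)\to1$ and deterministic constants $\ve_0,\lambda_0,c,C>0$ such that, for $\ve\le\ve_0$, $\omega\in\mathcal E_\ve$, $\lambda\ge\lambda_0$ and $u\in X_\ve$,
\[
\langle\mathcal A_\ve(u)-\mathcal G_\ve(u)+\lambda u,u\rangle_\ve\ge c\|u\|^2_{X_\ve}-C,\qquad
\|\mathcal G_\ve(u)\|_{X_\ve^*}\le C(1+\|u\|_{X_\ve}).
\]
\end{thm}

We now describe the effective coefficients. Those of the neutral problem were found in \cite{PR}. Let $w^*(y;\xi,u)$ be the periodic solution of $\dv a(\xi+Dw^*,y)=0$ in $Y^*$ with $a(\xi+Dw^*,y)\cdot\nu=g(u,y)$ on $\partial G$. They are
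\[
a^*(\xi,u)=\int_{Y^*}a(\xi+Dw^*,y)\dd y,\quad b^*(\xi,u)=\int_{\partial G}g'_uw^*\dd\sigma,\quad g^*(u)=\int_{\partial G}g\,y\dd\sigma .
\]

{\it Cell problem in Case A.} Put $(\tau_m\omega)_j=\omega_{j+m}$, and call a field $Q$ stationary if $Q(y+m,\omega)=Q(y,\tau_m\omega)$. We look for a function $w$ on $\R^N$ with a stationary square integrable gradient such that $\E\int_YDw\dd y=0$ and
\begin{equation}\label{cellA}
\begin{cases}
\dv a(\xi+Dw,y)=0&\text{in }\R^N\setminus\bigcup_m(\overline G+m),\\
a(\xi+Dw,y)\cdot\nu=g(u,y)+\eta_mh(u,y)&\text{on }\partial G+m .
\end{cases}
\end{equation}
We set $P(\xi,u)=\xi+Dw$ and
\begin{equation}\label{coefA}
a^\sharp(\xi,u)=\E\int_{Y^*}a(\xi+Dw,y)\dd y,\qquad b^\sharp(\xi,u)=\E\int_Y L\cdot Dw\dd y .
\end{equation}
Here $L$ is any stationary square integrable field such that $\int L\cdot Dv\dd y=\sum_m\int_{\partial G+m}(g'_u+\eta_mh'_u)v\dd\sigma$ for all $v\in C_0^\infty(\R^N)$.

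{\it Cell problem in Case B.} Let $W$ be Gaussian white noise on $(0,1)\times\Sp$ with intensity ${\rm d}\mathsf m=\Theta(\theta)\dd s\dd\theta$, and regard $s$ as time. Let $\mathcal Z$ be the Hilbert space of predictable functions $z(s,\theta)$ with $\E\int z^2\dd\mathsf m<\infty$. We look for $z\in\mathcal Z$, $Z\in\mathcal Z^N$ and a constant vector $a^\sharp=a^\sharp(\xi,u)$ such that
\begin{equation}\label{cellB}
\mathcal X=\xi+\int\theta z\dd W,\qquad a^*(\mathcal X,u)=a^\sharp+\int Z\dd W,\qquad \theta\cdot Z=q(u).
\end{equation}
We set $P(\xi,u)=\mathcal X+D_yw^*(y;\mathcal X,u)$ and
\begin{equation}\label{coefB}
b^\sharp(\xi,u)=\E\,b^*(\mathcal X,u)+q'(u)\,\E\int z\dd\mathsf m .
\end{equation}

In both cases the cell problem is solvable and determines $a^\sharp$, $b^\sharp$ and $\chi P$ uniquely (Lemma \ref{cell}). A weak solution of (\ref{hell}) is a function $U\in W^{1,2}(\Omega)$ such that, for all $V\in W^{1,2}(\Omega)$,
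\begin{equation}\label{weak}
\int_\Omega\bigl(a^\sharp(DU,U)\cdot DV-b^\sharp(DU,U)V-\dv(g^*(U)V)+|Y^*|(\lambda U-f)V\bigr)\dd x=0 .
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Assume {\rm(i)--(iv)}, $f\in L^2(\Omega)$ and $\lambda\ge\lambda_0$. The set $\mathcal U$ of weak solutions of {\rm(\ref{hell})} is nonempty, and
\[
\sup_{\omega\in\mathcal E_\ve}\ \sup_{u_\ve}\ \inf_{U\in\mathcal U}\|u_\ve-U\|_{L^2(\Omega)}\to0\quad\text{as }\ve\to0,
\]
where $u_\ve$ runs over all solutions of {\rm(\ref{ell})}. If $u_\ve\to U$ in $L^2(\Omega)$ along a sequence with $\omega=\omega^\ve\in\mathcal E_\ve$, then
\begin{equation}\label{young}
\int_{\Omega_\ve}\varphi(x,Du_\ve)\dd x\to\int_\Omega\E\int_{Y^*}\varphi\bigl(x,P(DU,U)\bigr)\dd y\dd x
\end{equation}
for every continuous $\varphi$ with $|\varphi(x,\xi)|\le C(1+|\xi|^2)$.

If $N\le3$, or if $g$ and $h$ are affine in $u$, then $\mathcal U$ consists of one function $U$ as soon as $\lambda\ge\lambda_1(\|f\|_{L^2})$. In that case $u_\ve\to U$ in probability.
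\end{thm}

\begin{rem}
For $h=0$ we recover the elliptic theorem of \cite{PR}. Independent $\eta_m$ of variance one fall under Case A if $N\ge3$. If $N=2$ they fall under Case B, with $\V(\ve)\sim|\log\ve|/(2\pi)$ and constant $\Theta$. A density $\Sigma(k)\sim c|k|^{\beta-N}$, which for $0<\beta<N$ corresponds to correlations of order $|m|^{-\beta}$, gives Case A for $\beta>2$ and Case B for $\beta=2$. It violates (iv) for $\beta<2$.
\end{rem}

\begin{rem}\label{linear}
In Case B let $a=A(y)\xi$ and $g=0$, so that $a^*=A^*\xi$. Then (\ref{cellB}) is solved by $z=q(u)/(\theta\cdot A^*\theta)$, and
\[
a^\sharp=A^*\xi,\qquad b^\sharp=q(u)q'(u)\int_\Sp\frac{\Theta(\theta)\dd\theta}{\theta\cdot A^*\theta}.
\]
For a nonlinear flux the charges also act on the principal part; see (\ref{expan}).
\end{rem}

Weak solutions of (\ref{hpar}) are defined as in (\ref{weak}), in the class of functions $U\in L^2(0,T;W^{1,2}(\Omega))$ with $\partial_tU\in L^2(0,T;W^{1,2}(\Omega)^*)$.

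\begin{thm}\label{mainpar}
Assume {\rm(i)--(iv)}, $f\in L^2(\Omega\times(0,T))$ and $\tilde u\in L^2(\Omega)$. Problem {\rm(\ref{par})} has a unique solution $u_\ve$, and {\rm(\ref{hpar})} has a weak solution. The distance in $L^2(\Omega\times(0,T))$ from $u_\ve$ to the set of weak solutions of {\rm(\ref{hpar})} tends to zero uniformly in $\omega\in\mathcal E_\ve$. This set is a single function if $N=2$, or if $g$ and $h$ are affine in $u$.
\end{thm}

Without slow variation, no choice of the amplitude gives a deterministic limit that feels the charges.

\begin{thm}\label{sharp}
Assume {\rm(iii)}, and suppose that $\V(2r)/\V(r)\not\to1$. Let $a(\xi,y)=\xi$, $g=0$, $f=0$, $\lambda>0$, and let $h=h(y)$ be bounded with $q\ne0$. There are $\phi\in C_0^\infty(\Omega)$, $c>0$ and a sequence $\ve\to0$ along which, for every choice of $\kappa_\ve>0$ and every $t\in\R$,
\[
\Prob\Bigl\{\Bigl|\int_{\Omega_\ve}u_\ve\phi\dd x-t\Bigr|^2\ge c\,\E\|u_\ve\|^2_{X_\ve}\Bigr\}\ge c .
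\]
\end{thm}

\begin{rem}
Take the same data in Case B, with $\lambda$ large. Theorem \ref{main} and Remark \ref{linear} show that $u_\ve\to0$, while $\int_{\Omega_\ve}|Du_\ve|^2$ tends in probability to a positive constant. By linearity, the Dirichlet integral for amplitude one is of order $\V(\ve)$. So the factor $\kappa_\ve$ is forced by the problem.
\end{rem}

\section{Proof of the convergence result for the stationary problem}\label{s3}

The two cases are treated together. Let $\Xi$ be the probability space generated by $\omega$ in Case A and by $W$ in Case B. For a function $Q$ on $\Xi\times Y$ put $\M Q=\E\int_YQ\dd y$. In Case A such a function is identified with its stationary extension to $\R^N$. We define a closed subspace $\Pot\subset L^2(\Xi\times Y)^N$ of potential fields. In Case A it consists of the fields with $\M Q=0$ whose realizations are gradients. In Case B,
\[
\Pot=\Bigl\{\int\theta z\dd W+D_yw:\ z\in\mathcal Z,\ w\in L^2(\Xi;W^{1,2}_{per}(Y))\Bigr\}.
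\]
In (\ref{Lam}) below we construct a vector field $\Lambda(u)$ on $\Xi\times Y$ that represents the boundary data. It satisfies $\M\Lambda(u)=g^*(u)$ and, for some $\Gamma\in L^2(\Xi\times Y)$,
\begin{equation}\label{Lbound}
|\Lambda(0)|+|\Lambda'_u(u)|\le\Gamma,\qquad|\Lambda'_u(u)-\Lambda'_u(v)|\le\Gamma|u-v| .
\end{equation}
By Lemma \ref{cell}, both cell problems amount to finding $\Pi\in\Pot$ such that
\begin{equation}\label{cellU}
\M\bigl[(\chi a(\xi+\Pi,y)-\Lambda(u))\cdot\Pi'\bigr]=0\quad\text{for all }\Pi'\in\Pot,
\end{equation}
and then
\begin{equation}\label{coefU}
a^\sharp(\xi,u)=\M[\chi a(\xi+\Pi,y)],\qquad b^\sharp(\xi,u)=\M[\Lambda'_u(u)\cdot\Pi].
\end{equation}

The proof rests on the following statement, in which $\mathcal H=L^2(\Omega\times\Xi\times Y)$. Functions may be vector valued.

\begin{prop}\label{two}
Let $\ve\to0$ along a sequence, and for each $\ve$ choose any $\omega\in\mathcal E_\ve$. For bounded sequences in $L^2(\Omega)$ there are notions of weak and strong two-scale convergence to limits in $\mathcal H$, written $\overset2\rightharpoonup$ and $\overset2\to$, with the following properties.
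\begin{itemize}
\item[\rm(a)] Every bounded sequence has a weakly convergent subsequence, and every element of $\mathcal H$ is a strong limit. Convergence in $L^2(\Omega)$ implies strong two-scale convergence. If $Q_\ve\overset2\to Q$ and $Q'_\ve\overset2\rightharpoonup Q'$, then $\int_\Omega Q_\ve Q'_\ve\to\int_\Omega\M[QQ']$.
\item[\rm(b)] $\chi_\ve\overset2\to\chi$. If $Q_\ve\overset2\to Q$, then $|Q_\ve|^2$ is equi-integrable. If moreover $\beta(\xi,y)$ is a periodic Carath\'eodory function and $|\beta(Q_\ve,x/\ve)|^2$ is equi-integrable, then $\beta(Q_\ve,x/\ve)\overset2\to\beta(Q,y)$.
\item[\rm(c)] For each $\Pi\in L^2(\Omega;\Pot)$ there are $v_\ve\in W^{1,2}_0(\Omega)$ with $v_\ve\to0$ in $L^2(\Omega)$ and $Dv_\ve\overset2\to\Pi$. Conversely, if $u_\ve\rightharpoonup U$ in $W^{1,2}(\Omega)$ and $Du_\ve\overset2\rightharpoonup P$, then $P-DU\in L^2(\Omega;\Pot)$.
\item[\rm(d)] If $u_\ve\rightharpoonup U$ and $v_\ve\rightharpoonup V$ in $W^{1,2}(\Omega)$, $Du_\ve\overset2\rightharpoonup P$ and $Dv_\ve\overset2\rightharpoonup Q$, then
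\[
\langle\mathcal G_\ve(u_\ve),v_\ve\rangle_\ve\to\int_\Omega\M\bigl[\Lambda(U)\cdot Q+\Lambda'_u(U)\cdot P\,V\bigr]\dd x .
\]
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Take any sequence $\ve\to0$, any $\omega\in\mathcal E_\ve$ and any solutions $u_\ve$. By Theorem \ref{coer} they are bounded in $W^{1,2}(\Omega)$. Along a subsequence,
\[
u_\ve\to U\text{ in }L^2(\Omega),\qquad Du_\ve\overset2\rightharpoonup P=DU+\Pi,\qquad \chi_\ve a(Du_\ve,x/\ve)\overset2\rightharpoonup\mathsf a,
\]
with $\Pi\in L^2(\Omega;\Pot)$. Given $V\in W^{1,2}(\Omega)$ and $\Pi'\in L^2(\Omega;\Pot)$, test the equation with $V+v_\ve$, where $v_\ve$ is associated with $\Pi'$ by (c). By (a) and (d),
\begin{equation}\label{twoscale}
\int_\Omega\Bigl(\M\bigl[(\mathsf a-\Lambda(U))\cdot(DV+\Pi')-\Lambda'_u(U)\cdot P\,V\bigr]+|Y^*|(\lambda U-f)V\Bigr)\dd x=0 .
\end{equation}
Next test the equation with $u_\ve$, use (d), and compare the result with (\ref{twoscale}) for $V=U$, $\Pi'=\Pi$. This gives
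\begin{equation}\label{energy}
\limsup_{\ve\to0}\int_{\Omega_\ve}a(Du_\ve,x/\ve)\cdot Du_\ve\dd x\le\int_\Omega\M[\mathsf a\cdot P]\dd x .
\end{equation}
Choose $Q_\ve\overset2\to P$. By (b), $\chi_\ve a(Q_\ve,x/\ve)\overset2\to\chi a(P,y)$. Expand the right-hand side of
\[
\alpha\int_{\Omega_\ve}|Du_\ve-Q_\ve|^2\dd x\le\int_{\Omega_\ve}\bigl(a(Du_\ve,x/\ve)-a(Q_\ve,x/\ve)\bigr)\cdot(Du_\ve-Q_\ve)\dd x .
\]
By (\ref{energy}) and (a), its upper limit is at most zero. Hence $\chi_\ve Du_\ve\overset2\to\chi P$, and (b) yields $\mathsf a=\chi a(P,y)$.

Taking $V=0$ in (\ref{twoscale}), we see that for almost every $x$ the field $\Pi(x)$ solves (\ref{cellU}) with $\xi=DU(x)$ and $u=U(x)$. Taking $\Pi'=0$, and using (\ref{coefU}) and $\M\Lambda=g^*$, we obtain (\ref{weak}). So $U\in\mathcal U$. As the sequence was arbitrary, the first assertion follows.

Relation (\ref{young}) follows from (a) and (b), applied to the sequence $(x,\chi_\ve,\chi_\ve Du_\ve)$ and to the square roots of the positive and negative parts of $\varphi$. The limit does not depend on the subsequence, because $U$ determines $\chi P$. Uniqueness is proved in Section \ref{s7}.
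\end{proof}

\section{Auxiliary results and proof of Theorem \ref{coer}}\label{s4}

Put $p=2N$, $p'=p/(p-1)$ and $\bar p=2N/(N-1)$. Then $1/p+1/\bar p=1/2$, and the embedding $W^{1,2}(\Omega)\subset L^{\bar p}(\Omega)$ is compact. We write $\|\cdot\|_n$ for the norm of $L^n(\Omega)$.

\para{1}{Random fields}
If $b(-k)=\overline{b(k)}$ and $\int_\T|b|^2\Sigma\dd k<\infty$, put
\[
\eta[b](y)=\sum_j\omega_j\,(2\pi)^{-N}\int_\T b(k)\hat\rho(k)e^{ik\cdot(y-j)}\dd k,\qquad y\in\R^N .
\]
This field is real and almost surely smooth, $\eta[1](m)=\eta_m$, and $D\eta[b]=\eta[ikb]$. The Parseval identity and the Marcinkiewicz--Zygmund inequality give
\begin{equation}\label{mom}
\E\,\eta[b](y)\eta[b'](y')=\int_\T b\overline{b'}e^{ik\cdot(y-y')}\Sigma\dd k,\qquad
\E|\eta[b](y)|^n\le C_n\Bigl(\int_\T|b|^2\Sigma\dd k\Bigr)^{n/2}.
\end{equation}

Let $\T_\ve=\T$ if $\V$ is bounded, and $\T_\ve=\T\cap\{|k|>\ve\}$ otherwise. For $l=1,\dots,N$ define
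\[
F^l_m=\eta[b_l](m),\qquad b_l(k)=\one_{\T_\ve}(k)\,\frac{e^{ik_l}-1}{\sum_n|e^{ik_n}-1|^2}.
\]
For $x=\ve(m+y)$, $y\in Y$, set
\begin{gather*}
\eta_\ve(x)=\kappa_\ve\eta_m,\qquad\zeta_\ve(x)=\kappa_\ve\ve^{-1}\eta[1-\one_{\T_\ve}](m),\\
F_\ve(x)=\kappa_\ve\sum_l\bigl((\tfrac12+y_l)F^l_m+(\tfrac12-y_l)F^l_{m-e_l}\bigr)e_l .
\end{gather*}
The normal component of $F_\ve$ is continuous across the faces of the cells. Since $\sum_l(1-e^{-ik_l})b_l=-\one_{\T_\ve}$, we have
\begin{equation}\label{divF}
\ve^{-1}\eta_\ve=\zeta_\ve-\dv F_\ve .
\end{equation}

In Case B we resolve the charges by scale and direction. Let
\[
s_\ve(k)=1-\kappa_\ve^2\V(|k|),\qquad k\in\T_\ve,
\]
so that $s_\ve$ runs from $0$ at the scale of the domain to $1$ at the scale of the holes. For a bounded function $\psi$ on $(0,1)\times\Sp$ put $W[\psi]=\int\psi\dd W$ and
\[
W_\ve[\psi](x)=\kappa_\ve\,\eta\bigl[i\psi|k|^{-1}\bigr](x/\ve),\qquad
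\pi_\ve[\psi](x)=\ve\kappa_\ve\,\eta\bigl[\psi|k|^{-2}\bigr](x/\ve).
\]
Here $\psi$ is evaluated at $(s_\ve(k),k/|k|)$ for $k\in\T_\ve$, $k_N>0$. Each symbol is extended by $b(-k)=\overline{b(k)}$, and by zero outside $\T_\ve$. Then
\begin{equation}\label{grad}
D\pi_\ve[\psi]=W_\ve[\theta\psi].
\end{equation}
Let $\mathcal D$ be the countable set of functions $\psi=\one_{(s_1,s_2)}(s)\psi_0(\theta)$ with rational $0\le s_1<s_2\le1$ and a monomial $\psi_0$. We call $\psi$ {\it interior} if $0<s_1<s_2<1$. We write $\psi'\prec\psi$ if both are interior and $s_2'<s_1$.

We fix a countable family of random variables on $\Xi$, called {\it observables}. Each observable $O$ has a {\it realization} $O_\ve(x)$.
\begin{itemize}
\item In Case A the observables are $\omega_j$, $\eta_0$, $F^l_0$ and $F^l_{-e_l}$, and $O_\ve(x)=O(\tau_m\omega)$ for $x\in Y_\ve^{(m)}$. We put $\eta_*=\eta_0$, and let $F$ be the stationary field with $F_\ve(x)=F(x/\ve)$.
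\item In Case B the observables are $W[\psi]$, $\psi\in\mathcal D$, with realizations $W_\ve[\psi]$. We put $\eta_*=0$ and $F=W[\theta]$.
\end{itemize}
In both cases the observables generate the $\sigma$-algebra of $\Xi$, and $-{\rm div}_yF=\eta_*$.

\begin{lem}\label{prob}
Assume {\rm(iii)} and {\rm(iv)}, and let $\ve\to0$.
\begin{itemize}
\item[\rm(a)] Let $O$ be a finite vector of observables. Each moment of $O_\ve(x)$ is bounded uniformly in $\ve$ and $x$. For $x\ne x'$ the pair $(O_\ve(x),O_\ve(x'))$ converges in law to two independent copies of $O$.
\item[\rm(b)] Each moment of $F_\ve(x)$ is uniformly bounded, and $\E F_\ve(x)\otimes F_\ve(x')\to0$ uniformly on $|x-x'|\ge\delta$, for every $\delta>0$. Each moment of $\zeta_\ve(x)$ tends to zero uniformly in $x$. In Case B the same holds for $\eta_\ve(x)$ and $F_\ve(x)-W_\ve[\theta](x)$.
\item[\rm(c)] In Case B, for interior $\psi$ and for $\psi'\prec\psi$, the following quantities tend to zero in probability:
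\[
\|\pi_\ve[\psi]\|_4,\qquad\ve\|DW_\ve[\psi]\|_4,\qquad\|\pi_\ve[\psi]\|_4\,\|DW_\ve[\psi']\|_4 .
\]
\end{itemize}
\end{lem}

\begin{proof}
The uniform moment bounds follow from (\ref{mom}). In Case A, (a) holds because the shift of an independent sequence is mixing. Also $\zeta_\ve=0$, and the covariance of $F$ decays by the Riemann--Lebesgue lemma, since $b_l\overline{b_n}\Sigma\in L^1(\T)$.

Consider Case B and the probability measure $\varsigma_\ve=\kappa_\ve^2|k|^{-2}\Sigma(k)\one_{\T_\ve}\dd k$. It has three properties.
\begin{itemize}
\item Since $\V$ is continuous, $s_\ve(k)$ is uniformly distributed on $(0,1)$ under $\varsigma_\ve$.
\item Since $\V$ is unbounded and slowly varying, $|k|\to0$ and $|k|/\ve\to\infty$ in $\varsigma_\ve$-measure.
\item By (\ref{ang}) and the previous point, up to an error $o(1)$ in total variation, $k/|k|$ is independent of $|k|$ and has density $\Theta/2$ on the sphere.
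\end{itemize}
Hence, for $\psi,\psi'\in\mathcal D$, the covariance of $W_\ve[\psi](x)$ and $W_\ve[\psi'](x')$ equals
\[
\int\!\!\int_\Sp(\psi\psi')(s_\ve(k),\theta)\cos\Bigl(\frac{|k|}\ve\,\theta\cdot(x-x')\Bigr)\Theta(\theta)\dd\theta\,\varsigma_\ve({\rm d}k)+o(1),
\]
uniformly in $x,x'$. For $x=x'$ this tends to $\int\psi\psi'\dd\mathsf m$. For $|x-x'|\ge\delta$ it tends to zero uniformly, because the Fourier transform of an integrable density on the sphere vanishes at infinity.

By the Cauchy--Schwarz inequality, the coefficient of any $\omega_j$ in $W_\ve[\psi](x)$ is bounded, for every $\delta>0$, by
\[
C\kappa_\ve\int_{\T_\ve}|k|^{-1}|\hat\rho|\dd k\le C\delta^{N/2}+C\kappa_\ve/\delta .
\]
So the largest coefficient tends to zero, and Lindeberg's theorem proves (a).

We have $F_\ve(x)-W_\ve[\theta](x)=\kappa_\ve\eta[b](x/\ve)$ with a symbol $b$ that is bounded uniformly in $x$ and $\ve$. The variance of this difference, like that of $\eta_\ve$, is therefore $O(\kappa_\ve^2)$. Put $\gamma_\ve=\sup_{r\le\ve}\V(r/2)/\V(r)-1$, so that $\gamma_\ve\to0$. Then
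\[
\E\zeta_\ve^2\le\kappa_\ve^2\sum_{j\ge0}4^{-j}\bigl(\V(2^{-j-1}\ve)-\V(2^{-j}\ve)\bigr)\le\gamma_\ve\sum_{j\ge0}4^{-j}(1+\gamma_\ve)^j\to0 .
\]
With (\ref{mom}) this proves (b).

For $0<s<1$ choose $k_\ve(s)$ with $\V(k_\ve(s))=(1-s)\V(\ve)$, and let $k_\ve(0)=\ve$. Then $k_\ve(s)\to0$. By slow variation, $k_\ve(s)/k_\ve(s')\to0$ for $s<s'$. The symbols associated with an interior $\psi$ are supported in $k_\ve(s_1)\le|k|\le k_\ve(s_2)$. Hence (\ref{mom}) gives
\[
\E\|\pi_\ve[\psi]\|_4^4\le C(\ve/k_\ve(s_1))^4,\qquad \E\|DW_\ve[\psi]\|_4^4\le C(k_\ve(s_2)/\ve)^4,
\]
and (c) follows.
\end{proof}

\para{2}{Representation of the surface integral}
Integrating along segments in the convex set $Y$ gives a kernel $K$ with $|K(y',y)|\le C|y'-y|^{1-N}$ such that, for $v\in C^1(\overline Y)$,
\[
v(y')=\int_Yv\dd y+\int_YK(y',y)\cdot Dv(y)\dd y .
\]
Put $\mathsf h(u,y)=\int_{\partial G}K(y',y)h(u,y')\dd\sigma_{y'}$, and define $\mathsf g$ from $g$ in the same way. These fields satisfy the bounds of (ii) with $C$ replaced by $C\varrho(y)$, where $\varrho(y)=1+|\log{\rm dist}(y,\partial G)|$. Note that $\varrho\in L^p(Y)$.

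For fixed $y'\in\partial G$ apply the last formula to $y\mapsto h(u(y),y')v(y)$, and integrate in $y'$. We obtain
\begin{equation}\label{local}
\int_{\partial G}h(u,y)v\dd\sigma=\int_Y\bigl(q(u)v+\mathsf h(u,y)\cdot Dv+\mathsf h'_u(u,y)\cdot Du\,v\bigr)\dd y .
\end{equation}
The same identity holds for $g$ and $\mathsf g$, with $q$ replaced by zero. By density both extend to $u,v\in W^{1,2}(Y)$. Extend $\mathsf g,\mathsf h,\varrho$ periodically and define
\begin{equation}\label{Lam}
\begin{aligned}
\Lambda_\ve(u,x)&=\one_{\Omega'_\ve}\bigl(\mathsf g(u,x/\ve)+\eta_\ve\mathsf h(u,x/\ve)+q(u)F_\ve\bigr),\\
\Lambda(u)&=\mathsf g(u,y)+\eta_*\mathsf h(u,y)+q(u)F .
\end{aligned}
\end{equation}
Then (\ref{Lbound}) holds. The field $\Lambda_\ve$ satisfies the same bounds with the majorant
\[
\Gamma_\ve=C\one_{\Omega'_\ve}\bigl(\varrho(x/\ve)(1+|\eta_\ve|)+|F_\ve|\bigr).
\]
Taking $u$ constant and $v=y_l$ in the identity for $g$ shows that $\M\Lambda(u)=g^*(u)$. Finally put
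\[
B_\ve(v)=\int_{\partial\Omega'_\ve}F_\ve\cdot\nu\,v\dd\sigma,\qquad
\mathsf r_\ve=\|\zeta_\ve\|_p+\|B_\ve\|_{W^{1,p'}(\Omega)^*}.
\]

\begin{lem}\label{rep}
For $u,v\in W^{1,2}(\Omega)$,
\begin{equation}\label{repr}
\langle\mathcal G_\ve(u),v\rangle_\ve=\int_\Omega\bigl(\Lambda_\ve(u,x)\cdot Dv+\partial_u\Lambda_\ve(u,x)\cdot Du\,v\bigr)\dd x+R_\ve(u,v),
\end{equation}
where $|R_\ve(u,v)|\le C\mathsf r_\ve(1+\|u\|_{W^{1,2}})\|v\|_{W^{1,2}}$. Under {\rm(iv)}, $\mathsf r_\ve\to0$ in probability.
\end{lem}

\begin{proof}
Rescale (\ref{local}) and sum over $m\in I_\ve$. The first term on the right produces $\ve^{-1}\int_{\Omega'_\ve}\eta_\ve q(u)v\dd x$. We transform it by (\ref{divF}) and the divergence theorem. The result is (\ref{repr}) with
\[
R_\ve(u,v)=\int_{\Omega'_\ve}\zeta_\ve q(u)v\dd x-B_\ve(q(u)v).
\]
H\"older's inequality gives $\|q(u)v\|_{W^{1,p'}}\le C(1+\|u\|_{W^{1,2}})\|v\|_{W^{1,2}}$, and the bound on $R_\ve$ follows.

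By Lemma \ref{prob}(b), $\|\zeta_\ve\|_p\to0$ in probability. The cells adjacent to $\partial\Omega'_\ve$ lie within distance $C\ve$ of $\partial\Omega$. Use the trace inequality in each of them, together with the bound $C\ve\|v\|_{W^{1,1}}$ for the integral of $|v|$ over this layer. We find
\begin{equation}\label{trace}
\int_{\partial\Omega'_\ve}|v|\dd\sigma\le C\|v\|_{W^{1,1}(\Omega)},\qquad
\|v\|_{L^{p'}(\partial\Omega'_\ve)}\le C\|v\|_{p'}^{1/p}\|v\|_{W^{1,p'}}^{1/p'},
\end{equation}
where the second inequality is the first one applied to $|v|^{p'}$. In particular $\partial\Omega'_\ve$ has bounded area, and its part in a ball of radius $\delta$ has area at most $C\delta^{N-1}$. So for smooth $\phi$, Lemma \ref{prob}(b) gives $\limsup_{\ve\to0}\E B_\ve(\phi)^2\le C\delta^{N-1}$ for all $\delta$. That is, $\E B_\ve(\phi)^2\to0$.

The unit ball of $W^{1,p'}(\Omega)$ contains a finite set of smooth functions $\phi_j$ that is $\delta$-dense in it for the $L^{p'}$ norm. By (\ref{trace}),
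\[
\|B_\ve\|_{W^{1,p'}(\Omega)^*}\le\max_j|B_\ve(\phi_j)|+C\delta^{1/p}\|F_\ve\|_{L^p(\partial\Omega'_\ve)} .
\]
The last norm has bounded expectation, and $\delta$ is arbitrary.
\end{proof}

\para{3}{The events $\mathcal E_\ve$}
A {\it test function} is a function $\Psi(x,O,y)$, where $O$ is a vector of $n$ observables and $\Psi$ is bounded and continuous on $\overline\Omega\times\R^n\times\overline Y$. Its realization is $\Psi_\ve(x)=\Psi(x,O_\ve(x),y)$ for $x=\ve(m+y)$, $y\in Y$. We want to have
\begin{equation}\label{mean}
\int_\Omega\Psi_\ve\dd x\to\int_\Omega\M\Psi\dd x .
\end{equation}
Let $\Psi=\phi(x)\Phi(O)\beta(y)$. By Lemma \ref{prob}(a) and dominated convergence in $(x,x')$,
\[
\E\Bigl|\int_\Omega\phi(x)\beta(x/\ve)\bigl(\Phi(O_\ve(x))-\E\Phi(O)\bigr)\dd x\Bigr|^2\to0 .
\]
So (\ref{mean}) holds in probability for such products. By truncation and the moment bounds, also $\|O_\ve\|_p^p\to|\Omega|\,\E|O|^p$ in probability.

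Let $T_1^\ve,T_2^\ve,\dots$ be a list of the following nonnegative quantities, each of which tends to zero in probability:
\begin{itemize}
\item the errors in (\ref{mean}) for products whose factors range over countable dense subsets of $C(\overline\Omega)$, $C_0(\R^n)$ and $C(\overline Y)$, and the errors in the convergence of $\|O_\ve\|_p^p$;
\item the remainder $\mathsf r_\ve$;
\item in Case B, the norms $\|\eta_\ve\|_p$ and $\|F_\ve-W_\ve[\theta]\|_p$, and the quantities in Lemma \ref{prob}(c).
\end{itemize}
Then $d_\ve=\sum_j2^{-j}\min(1,T_j^\ve)$ tends to zero in probability. Choose numbers $t_\ve\to0$ with $\Prob(d_\ve\le t_\ve)\to1$. Let $\mathcal E_\ve=\{d_\ve\le t_\ve\}$, less the null set on which the fields above are not defined.

Every $T_j^\ve$ tends to zero uniformly on $\mathcal E_\ve$. In particular $\|\Gamma_\ve\|_p\le C$ on $\mathcal E_\ve$ for small $\ve$. Moreover, along any sequence with $\omega\in\mathcal E_\ve$, relation (\ref{mean}) holds for {\it all} test functions. Indeed, the images of Lebesgue measure under $x\mapsto(x,O_\ve(x),y)$ converge vaguely and have the same total mass as their limit.

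\para{4}{Proof of Theorem \ref{coer}}
On $\mathcal E_\ve$, Lemma \ref{rep} and H\"older's inequality give
\[
|\langle\mathcal G_\ve(u),v\rangle_\ve|\le C(1+\|u\|_{\bar p})\|Dv\|_2+C\|Du\|_2\|v\|_{\bar p}+C\mathsf r_\ve(1+\|u\|_{X_\ve})\|v\|_{X_\ve}.
\]
This contains the second estimate of the theorem. By the compact embedding and the bounds on the extension,
\[
\|u\|_{\bar p}\le\delta\|u\|_{X_\ve}+C_\delta\|u\|_{L^2(\Omega_\ve)}\quad\text{for every }\delta>0 .
\]
By (i), $a(\xi,y)\cdot\xi\ge\frac\alpha2|\xi|^2-C$. The first estimate follows on taking $v=u$ and choosing first $\delta$ and $\ve_0$ small, then $\lambda_0$ large.\hfill$\square$

\section{Two-scale limits and proof of Proposition \ref{two}}\label{s5}

Fix a sequence $\ve\to0$ and configurations $\omega\in\mathcal E_\ve$. For a bounded sequence $Q_\ve\in L^2(\Omega)$ we write $Q_\ve\overset2\rightharpoonup Q$ if
\[
\int_\Omega Q_\ve\Psi_\ve\dd x\to\int_\Omega\M[Q\Psi]\dd x\quad\text{for all test functions }\Psi .
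\]
We write $Q_\ve\overset2\to Q$ if also $\|Q_\ve\|_2\to\|Q\|_{\mathcal H}$. This is an instance of convergence with respect to varying measures \cite{Z}.

\medskip\noindent{\bf Step 1} (properties (a) and (b)).
Test functions form an algebra that is dense in $\mathcal H$, and $\|\Psi_\ve\|_2\to\|\Psi\|_{\mathcal H}$ by (\ref{mean}). Weak compactness follows from a diagonal argument and the Riesz theorem. Expanding $\|Q_\ve-\Psi_\ve\|_2^2$, we see that $Q_\ve\overset2\to Q$ if and only if for each $\delta>0$ there is a test function with
\begin{equation}\label{crit}
\|Q-\Psi\|_{\mathcal H}+\limsup_{\ve\to0}\|Q_\ve-\Psi_\ve\|_2<\delta .
\end{equation}
This criterion gives the other statements of (a), the existence of strong approximations being obtained by a diagonal choice. It also gives the equi-integrability of $|Q_\ve|^2$.

If $\beta$ is bounded and uniformly continuous on $\R^n\times\overline Y$, then $\beta(\Psi,y)$ is a test function, and the last claim of (b) follows from (\ref{crit}). Let now $\beta$ be a bounded Carath\'eodory function. By the Scorza-Dragoni and Tietze theorems, it coincides on $\{|\xi|\le1/\delta\}\times K_\delta$ with a uniformly continuous function having the same bound, where $|Y\setminus K_\delta|<\delta$. The set of $x$ for which $(Q_\ve,x/\ve)$ falls outside this region, modulo the period, has measure $O(\delta)$. So the claim holds for bounded $\beta$. The general case follows by truncation and equi-integrability. Since $\one_{\Omega'_\ve}\to1$ in $L^2$, we obtain in particular $\chi_\ve\overset2\to\chi$.

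Realizations of observables are bounded in $L^p$ with $p>2$. Truncation therefore shows that $O_\ve\overset2\to O$. By the definition of $\mathcal E_\ve$, it follows that in both cases
\begin{equation}\label{Fconv}
\eta_\ve\overset2\to\eta_*,\qquad F_\ve\overset2\to F .
\end{equation}

\noindent{\bf Step 2} (construction of the functions $v_\ve$ in (c)).
The fields $\Pi$ for which such functions exist form a linear subspace. It is closed, by (\ref{crit}) and a diagonal argument. So it suffices to treat $\phi(x)\Pi_0$, where $\phi\in C_0^\infty(\Omega)$ and $\Pi_0$ ranges over a total subset of $\Pot$.

In Case A let $\beta\in C_0^\infty(\R^N)$, and let $\Phi$ be a bounded continuous function of finitely many $\omega_j$. The function $\Psi(y,\omega)=\sum_m\beta(y-m)\Phi(\tau_m\omega)$ is stationary. For every stationary square integrable $Q$,
\begin{equation}\label{unfold}
\M[Q\cdot D\Psi]=\E\Bigl[\Phi\int_{\R^N}Q\cdot D\beta\dd y\Bigr].
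\end{equation}
Thus $Q$ is orthogonal to all the fields $D\Psi$ exactly when it is divergence free. A stationary field of mean zero that is both a gradient and divergence free vanishes \cite[Ch.~7]{JKO}. So the fields $D\Psi$ are total in $\Pot$. For $\Pi_0=D\Psi$ we take $v_\ve=\ve\phi(x)\Psi(x/\ve,\omega)$.

In Case B let $\Phi=\Phi(W[\psi_1],\dots,W[\psi_n])$, where the $\psi_j$ are interior and $\Phi$ is smooth and bounded together with its gradient. We use two kinds of fields.

The first kind is $\Pi_0=\Phi D_y\beta$, with $\beta$ smooth and periodic. We take $v_\ve=\ve\phi\,\Phi_\ve\beta(x/\ve)$. Then $Dv_\ve$ differs from the realization of $\phi\Pi_0$ by at most $C\ve(1+\sum_j|DW_\ve[\psi_j]|)$, which tends to zero in $L^2$.

The second kind is $\Pi_0=\Phi\,W[\theta\psi]$, with $\psi$ interior and $\psi_j\prec\psi$ for all $j$. This is the stochastic integral $\int\theta z\dd W$ of the elementary predictable function $z=\Phi\psi$. Such $z$ are total in $\mathcal Z$, because the variables $W[\psi']$, $\psi'\prec\psi$, generate the past of time $s_1$. We take $v_\ve=\phi\,\Phi_\ve\pi_\ve[\psi]$. By (\ref{grad}),
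\[
|v_\ve|+\bigl|Dv_\ve-\phi\,\Phi_\ve W_\ve[\theta\psi]\bigr|\le C|\pi_\ve[\psi]|\Bigl(1+\sum_j|DW_\ve[\psi_j]|\Bigr).
\]
The right-hand side tends to zero in $L^2$, by the choice of $\mathcal E_\ve$. By Step 1, $\phi\,\Phi_\ve W_\ve[\theta\psi]\overset2\to\phi\Pi_0$. This is where predictability enters: the factor $\Phi_\ve$ varies only on scales much longer than those of $\pi_\ve[\psi]$.

The two kinds together are total in $\Pot$.

\medskip\noindent{\bf Step 3} (limits of gradients).
Let $u_\ve\rightharpoonup U$ and $Du_\ve\overset2\rightharpoonup P$. Test functions of $x$ alone give $\M P=DU$. Let $J$ be a constant skew-symmetric matrix, and let $v_\ve$ be as in Step 2. Then $\int_\Omega Du_\ve\cdot JDv_\ve\dd x=0$. Passing to the limit, we find that for almost every $x$ the field $Q=P(x)-DU(x)$ has mean zero and is orthogonal to $J\Pot$ for all such $J$. We claim that $Q\in\Pot$.

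In Case A, (\ref{unfold}) shows that the realizations of $Q$ are curl free, which proves the claim. In Case B write $Q=\overline Q+Q'$ with $\overline Q=\int_YQ\dd y$. Orthogonality to $J\Phi D_y\beta$ shows that $Q'$ is curl free on the torus. So it is the gradient of a periodic function. By It\^o's representation theorem, every centered square integrable functional of $W$ is a stochastic integral. (The statement for finitely many Brownian motions \cite[Ch.~V]{RY} extends to $W$ by martingale convergence.) So $\overline Q=\int Z\dd W$ with $Z\in\mathcal Z^N$. Orthogonality gives
\[
\E\int z\,Z\cdot J\theta\dd\mathsf m=0\quad\text{for all }z\in\mathcal Z\text{ and all }J .
\]
The vectors $J\theta$ span $\theta^\perp$. Hence $Z$ is parallel to $\theta$, and $Q\in\Pot$. This proves (c).

\medskip\noindent{\bf Step 4} (the surface term).
Under the assumptions of (d), $u_\ve\to U$ and $v_\ve\to V$ in $L^{\bar p}(\Omega)$. The sequence $\Gamma_\ve^2(1+u_\ve^2+v_\ve^2)$ is equi-integrable. To see this, approximate $U$ and $V$ in $L^{\bar p}$ by bounded functions, and use $\|\Gamma_\ve\|_p\le C$ and H\"older's inequality. Now (b) and (\ref{Fconv}) give
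\[
\Lambda_\ve(u_\ve,x)\overset2\to\Lambda(U),\qquad \partial_u\Lambda_\ve(u_\ve,x)\,v_\ve\overset2\to\Lambda'_u(U)V .
\]
In (\ref{repr}) each of these strongly convergent sequences is multiplied by a weakly convergent gradient, and $R_\ve\to0$. So (d) follows from (a).\hfill$\square$

\section{Homogenization of the parabolic problem}\label{s6}

\para{1}{Solvability and bounds}
For fixed $\ve$ and $\omega$ the boundary data are Lipschitz in $u$, and the trace operator is compact. Hence $\mathcal A_\ve-\mathcal G_\ve+\tilde\lambda$ is strongly monotone for large $\tilde\lambda$. As in \cite[Section 6]{PR}, the theory of monotone evolution equations \cite{S} gives a unique solution of (\ref{par}). For $\omega\in\mathcal E_\ve$, Theorem \ref{coer}, Gronwall's lemma and the equation yield
\[
\sup_t\|u_\ve(t)\|_2+\|u_\ve\|_{L^2(0,T;X_\ve)}+\|\partial_tu_\ve\|_{L^2(0,T;X_\ve^*)}\le C .
\]

\para{2}{Compactness}
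Take a sequence $\ve\to0$ and $\omega\in\mathcal E_\ve$, and write $X=W^{1,2}(\Omega)$. Along a subsequence, $u_\ve\rightharpoonup U$ in $L^2(0,T;X)$. Since $\chi_\ve\rightharpoonup|Y^*|$ weakly$^*$ in $L^\infty(\Omega)$, we have $(\chi_\ve-|Y^*|)\phi\to0$ in $X^*$ for smooth $\phi$. Hence the weak limit of $\chi_\ve u_\ve$ is $|Y^*|U$.

The functions $\chi_\ve u_\ve$ are bounded in $L^\infty(0,T;L^2)$, and their time derivatives are bounded in $L^2(0,T;X^*)$. By the Arzel\`a--Ascoli theorem they converge in $C([0,T];X^*)$. Consequently $\partial_tU\in L^2(0,T;X^*)$, $U(0)=\tilde u$, and $\chi_\ve u_\ve(T)\rightharpoonup|Y^*|U(T)$ in $L^2$. Expanding $\int\chi_\ve(u_\ve(T)-U(T))^2\ge0$, we get
\begin{equation}\label{lsc}
\liminf_{\ve\to0}\int_{\Omega_\ve}u_\ve(T)^2\dd x\ge|Y^*|\int_\Omega U(T)^2\dd x .
\end{equation}
Pairing $\chi_\ve u_\ve$ with $u_\ve$ gives $\iint\chi_\ve u_\ve^2\to|Y^*|\iint U^2$, and so $\iint\chi_\ve(u_\ve-U)^2\to0$. The Poincar\'e inequality in each cell gives $\|v\|_2\le C\|\chi_\ve v\|_2+C\ve\|Dv\|_2$. Therefore $u_\ve\to U$ in $L^2(\Omega\times(0,T))$. By interpolation, $u_\ve\to U$ in $L^2(0,T;L^{\bar p})$.

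\para{3}{Passage to the limit}
We allow test functions to depend continuously on $t$. Relation (\ref{mean}) persists after integration in $t$, by dominated convergence. Hence Step 1 of Section \ref{s5} holds on $\Omega\times(0,T)$. Step 3 holds with the functions $\vartheta(t)v_\ve(x)$, $\vartheta\in C_0^\infty(0,T)$. Step 4 holds for the time integral of the surface term, with $L^2(0,T;L^{\bar p})$ in place of $L^{\bar p}$.

Thus, along a subsequence, $Du_\ve\overset2\rightharpoonup P=DU+\Pi$ with $\Pi\in L^2(\Omega\times(0,T);\Pot)$, and $\chi_\ve a(Du_\ve,x/\ve)\overset2\rightharpoonup\mathsf a$. Test (\ref{par}) with $\vartheta(t)(V+v_\ve)$. We obtain (\ref{twoscale}) for almost every $t$, with $\int\lambda UV$ replaced by the duality of $\partial_tU$ and $V$.

In this identity choose $V=U(t)$ and $\Pi'=\Pi(t)$, and integrate in $t$. Compare the result with the energy identity for $u_\ve$. The surface terms, the source terms and the initial terms converge, and the terms at time $T$ satisfy (\ref{lsc}). This gives (\ref{energy}) integrated over $(0,T)$. As in Section \ref{s3}, it follows that $\mathsf a=\chi a(P,y)$, that $\Pi$ solves (\ref{cellU}), and that $U$ solves (\ref{hpar}). Together with the uniqueness statement below, this proves Theorem \ref{mainpar}.\hfill$\square$

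\section{Properties of the homogenized problem}\label{s7}

\para{1}{The cell problem}
Let $\Pot_G=\{D_y\beta:\beta\in L^2(\Xi;W_0^{1,2}(G))\}$. This is a closed subspace of $\Pot$. Let $\Pot_0$ be its orthogonal complement in $\Pot$.

\begin{lem}\label{cell}
Problem {\rm(\ref{cellU})} has exactly one solution in $\Pot_0$. It is continuous in $(\xi,u)$, and its norm is at most $C(1+|\xi|+|u|)$. All other solutions differ from it by elements of $\Pot_G$, and they give the same $a^\sharp$, $b^\sharp$ and $\chi P$. Relations {\rm(\ref{cellU}), (\ref{coefU})} are equivalent to {\rm(\ref{cellA}), (\ref{coefA})} in Case A, and to {\rm(\ref{cellB}), (\ref{coefB})} in Case B.
\end{lem}

\begin{proof}
Elements of $\Pot_G$ vanish on $Y^*$. For $\beta\in W_0^{1,2}(G)$, identity (\ref{local}) with constant $u$ and the relation $-{\rm div}_yF=\eta_*$ give
\[
\int_Y\Lambda(u)\cdot D\beta\dd y=-\eta_*q(u)\int_Y\beta\dd y+q(u)\int_YF\cdot D\beta\dd y=0 .
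\]
Differentiation in $u$ gives the same for $\Lambda'_u$. So $\Pot_G$ contributes nothing to (\ref{cellU}) and (\ref{coefU}).

If $\Pi\in\Pot_0$, then $\xi+\Pi=D_yv$ in $Y$, with $v$ harmonic in $G$. The Dirichlet integral of $v$ over $G$ does not exceed that of a Sobolev extension of $v|_{Y^*}$. Hence
\begin{equation}\label{ext}
|\xi|^2+\M|\Pi|^2=\M|\xi+\Pi|^2\le C\,\M[\chi|\xi+\Pi|^2].
\end{equation}
So (\ref{cellU}) is an equation for a continuous strongly monotone operator on $\Pot_0$. The Browder--Minty theorem gives a unique solution. Its growth and its continuity follow from strong monotonicity, (\ref{Lbound}) and the continuity of the Nemytskii operator of $a$.

In Case A, (\ref{unfold}) shows that (\ref{cellU}) holds exactly when $\chi a(\xi+\Pi,y)-\Lambda(u)$ is divergence free. By (\ref{local}) and (\ref{divF}), this is the weak form of (\ref{cellA}). The same identities show that $L=\Lambda'_u(u)$ is admissible in (\ref{coefA}). Two admissible fields differ by a divergence free one, which is orthogonal to $\Pot$.

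In Case B write $\xi+\Pi=\mathcal X+D_yw$ with $\mathcal X=\xi+\int\theta z\dd W$. The choice $\Pi'=D_y\beta$ in (\ref{cellU}) says that, almost surely, $w=w^*(\cdot\,;\mathcal X,u)$ in $Y^*$ up to a constant. The choice $\Pi'=\int\theta z'\dd W$ then says that
\begin{equation}\label{red}
\E\Bigl[a^*(\mathcal X,u)\cdot\int\theta z'\dd W\Bigr]=q(u)\,\E\int z'\dd\mathsf m\quad\text{for all }z'\in\mathcal Z .
\end{equation}
Write $a^*(\mathcal X,u)=a^\sharp+\int Z\dd W$ by It\^o's representation. Then (\ref{red}) is the condition $\theta\cdot Z=q(u)$. Finally, (\ref{local}) gives
\[
\int_Y\mathsf g'_u\cdot\Pi\dd y=(g^*)'(u)\cdot(\mathcal X-\xi)+b^*(\mathcal X,u),
\]
and $\M[F\cdot\Pi]=\E\int z\dd\mathsf m$. Taking expectations, we obtain (\ref{coefB}).
\end{proof}

\para{2}{Uniqueness}
We adapt the argument of \cite[Section 7]{PR}. By Lemma \ref{cell}, a weak solution $U$ of (\ref{hell}) gives a solution of (\ref{twoscale}), with $\Pi\in L^2(\Omega;\Pot_0)$ and $\mathsf a=\chi a(P,y)$. Test this identity with $(U,\Pi)$, and use (\ref{ext}) and (\ref{Lbound}). For large $\lambda$ we get $\|P\|_{\mathcal H}\le C(1+\|f\|_2)$, with $C$ independent of $\lambda$.

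Let $U_1,U_2$ be two solutions, and put $w=U_1-U_2$. Subtract the two identities and test with $(w,\Pi_1-\Pi_2)$. This gives
\begin{equation}\label{uniq}
c\|P_1-P_2\|^2_{\mathcal H}+|Y^*|\lambda\|w\|_2^2\le C\|w\|_2\|P_1-P_2\|_{\mathcal H}+C\|P_1\|_{\mathcal H}\|w\|_4^2 .
\end{equation}
Note that $\|Dw\|_2\le\|P_1-P_2\|_{\mathcal H}$. The last term in (\ref{uniq}) comes from $\Lambda'_u(U_1)-\Lambda'_u(U_2)$, so it is absent if $g$ and $h$ are affine in $u$. If $N\le3$, then $\|w\|_4^2\le\delta\|Dw\|_2^2+C_\delta\|w\|_2^2$ for every $\delta>0$. In either situation $w=0$ for $\lambda\ge\lambda_1(\|f\|_2)$.

For (\ref{hpar}), inequality (\ref{uniq}) holds at almost every $t$, with $\lambda\|w\|_2^2$ replaced by $\frac12\frac{\rm d}{{\rm d}t}\|w\|_2^2$. If $N=2$, use $\|w\|_4^2\le C\|w\|_2\|w\|_{W^{1,2}}$. In this case, and in the affine case,
\[
\frac{\rm d}{{\rm d}t}\|w\|_2^2\le C\bigl(1+\|P_1(t)\|_{\mathcal H}^2\bigr)\|w\|_2^2 .
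\]
The coefficient is integrable in $t$, and Gronwall's lemma gives $w=0$.

\para{3}{The effect of the charges on the flux}
Consider Case B and replace $h$ by $th$. Suppose that $a^*(\cdot,u)$ is twice differentiable at $\xi$, with Jacobian matrix $A$. Then, as $t\to0$,
\begin{equation}\label{expan}
a^\sharp(\xi,u)=a^*(\xi,u)+\frac{t^2q(u)^2}2\int_\Sp\frac{(\theta\cdot D_\xi)^2a^*(\xi,u)}{(\theta\cdot A\theta)^2}\,\Theta(\theta)\dd\theta+o(t^2).
\end{equation}
To prove this, let $z_t$ be the solution of (\ref{red}). Put $z_0=q(u)/(\theta\cdot A\theta)$ and $\mathcal X_0=\int\theta z_0\dd W$. The map $a^*(\cdot,u)$ is strongly monotone and grows linearly \cite[Section 7]{PR}. Hence (\ref{red}) and dominated convergence give
\[
c\|t^{-1}z_t-z_0\|_{\mathcal Z}\le\bigl\|t^{-1}\bigl(a^*(\xi+t\mathcal X_0,u)-a^*(\xi,u)\bigr)-A\mathcal X_0\bigr\|_{L^2(\Xi)}\to0 .
\]
Now insert the second order Taylor formula into $a^\sharp=\E a^*(\mathcal X,u)$. The linear term has mean zero. The rest is bounded by $C|\mathcal X-\xi|^2$, and $(\mathcal X-\xi)/t\to\mathcal X_0$ in $L^2(\Xi)$. It\^o's isometry gives (\ref{expan}).

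\section{Necessity of slow variation}\label{s8}

\begin{proof}[Proof of Theorem \ref{sharp}]
The problem is linear, so we may take $\kappa_\ve=1$. The function $\V$ is unbounded, and there is a sequence $\ve\to0$ with $\V(\ve)-\V(2\ve)\ge c\V(\ve)$. Along it,
\[
\mathcal K_\ve:=\ve^{-2}\int_{|k|\le2\ve}\Sigma\dd k\ \ge\ \V(\ve)-\V(2\ve)\ \ge\ c\V(\ve).
\]
Identity (\ref{repr}) and the bounds (\ref{trace}) do not use (iv). Testing the equation with $u_\ve$, we get
\[
\|u_\ve\|_{X_\ve}\le C\bigl(\|\eta_\ve\|_p+\|F_\ve\|_p+\|\zeta_\ve\|_p+\|F_\ve\|_{L^p(\partial\Omega'_\ve)}\bigr).
\]
By (\ref{mom}), therefore,
\begin{equation}\label{upper}
\E\|u_\ve\|^2_{X_\ve}\le C(1+\V(\ve)+\mathcal K_\ve)\le C\mathcal K_\ve .
\end{equation}

Choose $0\le\psi\in C_0^\infty(\Omega)$, not identically zero, supported in a ball of radius $1/2$. Its Fourier transform has no zeros in $\{|k|\le2\}$. Let $A^*$ be the effective matrix of the perforated Neumann Laplacian, and put $\phi=\lambda\psi-|Y^*|^{-1}\dv(A^*D\psi)$. Let $\psi_\ve$ solve $-\Delta\psi_\ve+\lambda\psi_\ve=\phi$ in $\Omega_\ve$, with zero Neumann data. By classical periodic homogenization \cite{A}, $\psi_\ve\rightharpoonup\psi$ in $W^{1,2}(\Omega)$. Green's formula gives
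\[
\mathcal J_\ve:=\int_{\Omega_\ve}u_\ve\phi\dd x=\ve^{N-1}\sum_{m\in I_\ve}c_m\eta_m,\qquad c_m=\ve^{1-N}\int_{S_\ve^{(m)}}h(x/\ve)\psi_\ve\dd\sigma .
\]
By the trace and Poincar\'e inequalities in each cell, the step function equal to $c_m$ on $Y_\ve^{(m)}$ tends to $q\psi$ in $L^2(\Omega)$. So $\ve^N\sum_mc_me^{i\ve k\cdot m}\to q\int\psi e^{ik\cdot x}\dd x$ uniformly on $\{|k|\le2\}$. For small $\ve$ it follows that
\[
\E\mathcal J_\ve^2=\ve^{-2}\int_\T\Bigl|\ve^N\sum_mc_me^{ik\cdot m}\Bigr|^2\Sigma(k)\dd k\ge c\,\mathcal K_\ve .
\]
The variable $\mathcal J_\ve$ is a centered linear form in the $\omega_j$. By (\ref{mom}), $\E(\mathcal J_\ve-t)^4\le C(\E(\mathcal J_\ve-t)^2)^2$ for every $t$. Also $\E(\mathcal J_\ve-t)^2\ge\E\mathcal J_\ve^2$. The Paley--Zygmund inequality and (\ref{upper}) complete the proof.
\end{proof}

\end{document}
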